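# Yasui's vanishing theorem via positive scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yasui proved that a closed positive definite 4-manifold X with b⁺ > 1 and no 1-handles has vanishing stable cohomotopy Seiberg–Witten invariant. We deduce this from one observation: if X has no 1-handles, then X # X̄ has a metric of positive scalar curvature. The same observation gives his theorem on symplectic structures for both orientations. His more general versions, which assume only one homologically essential 2-handle, follow from a direct Weitzenböck estimate.

## 1. The theorems, and what is new

Throughout, X is a closed connected oriented smooth 4-manifold, and X̄ is X with the opposite orientation. We write BF(X,𝔰) for the U(1)-equivariant stable cohomotopy Seiberg–Witten invariant of Bauer and Furuta [BF]. The notation BF(X) = 0 means that it vanishes for every spinᶜ structure 𝔰.

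**Theorem A** (Yasui [Y]). *Suppose X has a handle decomposition without 1-handles.*

*(a) If X is positive definite and b⁺(X) > 1, then BF(X) = 0.*

*(b) If b⁺(X) ≢ 1 and b⁻(X) ≢ 1 (mod 4), then at least one of X and X̄ has no symplectic structure.*

A *2-handle neighborhood* in X is a codimension-zero submanifold W consisting of a 4-ball with one 2-handle attached.

**Theorem B** (Yasui [Y, Theorems 2.3 and 2.4]). *Suppose X contains a 2-handle neighborhood W such that a generator of H₂(W;ℤ) has non-torsion image in H₂(X;ℤ). Then (a) holds. If b₁(X) = 0, then (b) also holds.*

### Previous proofs

Hom and Lidman [HL] first proved the analogue of Theorem A(a) for the mod 2 Ozsváth–Szabó invariant, using the knot filtration in Heegaard Floer homology.

Yasui's idea, which we keep, is to pass to X # X̄ using Bauer's connected sum theorem. He then slides handles to obtain a slice knot, and hence an essential sphere of square zero in X # X̄. Such a sphere forces BF to vanish. Yasui derives this last fact from a theorem of Frøyshov [F, Theorem 1.1], which belongs to a compactness theory for monopoles on manifolds with long necks.

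Khandhawit, Lin and Sasahira [KLS] gave another proof of that fact, using their gluing theorem for unfolded Floer spectra. Kato, Nakamura and Yasui [KNY] later extended (b) to mod 2 Seiberg–Witten invariants, reusing Yasui's argument.

### What is new

The statements are Yasui's. This paper contributes two independent arguments.

1. Section 3 proves Theorem A by showing that X # X̄ has positive scalar curvature. The proof uses no knots, handle slides, embedded spheres or adjunction inequality. Witten's original vanishing argument takes the place of Frøyshov's theorem. Positive scalar curvature on the boundary of a thickened 2-complex is classical [GL, C], but to my knowledge it has not been applied to this problem.

2. Section 4 proves Theorem B in full, with arbitrary fundamental group in (a). It uses positive scalar curvature only on the double of the one 2-handle, where the metric is explicit. The appeal to [F] or [KLS] is replaced by the Weitzenböck formula and the Cauchy–Schwarz inequality. No limit of solutions is taken.

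Both arguments, like Yasui's, use Bauer's connected sum theorem. Neither uses any result of [Y].

## 2. Standard facts

We use two consequences of Bauer's formula BF(X₁ # X₂) = BF(X₁) ∧ BF(X₂) [B1, Theorem 1.1]. They are the same two that Yasui quotes.

**(F1)** *If BF(X) ≠ 0 and N is a closed connected oriented 4-manifold with b⁺(N) = 0, then BF(X # N) ≠ 0.*

This is the blow-up formula. We recall why b₁(N) may be arbitrary. By Donaldson's diagonalization theorem [D], N has a spinᶜ structure with c₁² = −b₂(N), that is, with Dirac index zero. Over a point of the Picard torus Pic(N), its invariant is a stable equivariant self-map of a sphere with degree ±1 on the fixed set. Such a map is ±id by [B1, Proposition 4.1]. So the invariant of X # N restricts over Pic(X) × {point} to that of X, up to sign.

**(F2)** *If X₁ and X₂ are closed symplectic 4-manifolds, each with b₁ = 0 and b⁺ ≡ 3 (mod 4), then BF(X₁ # X₂) ≠ 0.*

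This is [B1, Proposition 4.5], together with Taubes' theorem [T] that the canonical spinᶜ structure has Seiberg–Witten invariant ±1.

**Reduction.** Put Z = X # X̄. For either theorem, it suffices to prove:

> (∗) If b⁺(Z) > 1, then BF(Z) = 0.

Indeed, if (a) fails, then BF(Z) ≠ 0 by (F1), since b⁺(X̄) = 0. If (b) fails, then X and X̄ are both symplectic with b₁ = 0. So b⁺(X) and b⁻(X) are odd, hence both are 3 mod 4, and BF(Z) ≠ 0 by (F2). In both cases b⁺(Z) = b₂(X) > 1, contradicting (∗).

Section 3 also uses two classical facts about scalar curvature.

**(F3)** (Gromov–Lawson [GL], Schoen–Yau [SY].) *Surgery of codimension at least 3 on a closed manifold preserves the existence of a metric of positive scalar curvature.*

**(F4)** (Witten's argument [W].) *A closed oriented 4-manifold Z with b⁺(Z) > 1 and positive scalar curvature has BF(Z) = 0.*

The short proof of (F4) is recalled after Lemma 2.

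## 3. Proof of Theorem A

**Proposition 1.** *If X has a handle decomposition without 1-handles, then X # X̄ has a metric of positive scalar curvature.*

*Proof.* Since X is connected, the decomposition has exactly one 0-handle. Remove its interior, and call the result X°. Turned upside down, the remaining handles decompose X° into handles of index 0, 1 and 2. Hence X° × [0,1] is a 5-dimensional handlebody with handles of index 0, 1 and 2. Its boundary is the double of X°, which is X # X̄.

So X # X̄ is obtained from a disjoint union of 4-spheres by surgeries on 0-spheres and circles. These have codimension 4 and 3, and (F3) applies. ∎

Proposition 1 and (F4) give (∗). This proves Theorem A. ∎

## 4. Proof of Theorem B

### The Weitzenböck estimate

Let Z be a closed connected oriented 4-manifold with b⁺(Z) > 1. We write s for the scalar curvature of a metric, and normalize norms of forms by α ∧ ∗α = |α|² vol.

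**Lemma 2.** *Suppose BF(Z,𝔰) ≠ 0. For every metric on Z and every closed real 2-form η, there is a closed 2-form ω in the class [η] − 2πc₁(𝔰) such that*

$$\int_Z|\omega^+|^2\le\int_Z f^2,\qquad\text{where } f=\max\Big(0,\ |\eta|-\frac{s}{\sqrt8}\Big).\tag{1}$$

*Proof.* For a unitary connection A on the determinant line bundle, put ω = −iF_A + η. This is a closed real form in the stated class. Consider the perturbed Seiberg–Witten equations

$$D_A\Phi=0,\qquad \omega^+=\sigma(\Phi),$$

where σ is the usual quadratic map to real self-dual forms, with |Φ|² = √8 |σ(Φ)|.

These equations have a solution. Otherwise the monopole map would miss a U(1)-fixed point of its target, and would therefore represent zero [B2, Remark 2.2 and §3]. By elliptic regularity we may take the solution to be smooth.

The Weitzenböck formula gives

$$0=4\int_Z|D_A\Phi|^2=\int_Z\Big(4|\nabla_A\Phi|^2+s|\Phi|^2+8\langle\omega^+-\eta^+,\sigma(\Phi)\rangle\Big).$$

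Drop the gradient term and substitute σ(Φ) = ω⁺. Then

$$\int_Z|\omega^+|^2\le\int_Z\Big(|\eta|-\frac{s}{\sqrt8}\Big)|\omega^+|\le\int_Z f\,|\omega^+|,$$

and Cauchy–Schwarz gives (1). ∎

This also proves (F4). If s > 0, take η to be zero or a small self-dual harmonic form, chosen so that f = 0 and the harmonic representative of [η] − 2πc₁(𝔰) is not anti-self-dual. If BF(Z,𝔰) were nonzero, (1) would give a closed anti-self-dual form in this class. Such a form is harmonic, a contradiction.

### Proof of (∗)

Let X and W be as in Theorem B, and let Z = X # X̄. Suppose that b⁺(Z) > 1 and BF(Z,𝔰) ≠ 0.

*Step 1: double the handle.* Write W = B ∪ h, where B is the 4-ball and h = D² × D² is attached along ∂D² × D². Regard Z as the double of X° = X ∖ int B. The two copies of h glue along ∂D² × D² to give a copy of S² × D² in Z.

Let S = S² × {0}. Collapsing the second copy of X° gives a map Z → X/B. It sends [S] to the class of the core of h in H₂(X,B) ≅ H₂(X), which is non-torsion by hypothesis. So [S] ≠ 0 in H₂(Z;ℝ).

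*Step 2: choose the form and the metrics.* Let v be the area form of the unit round sphere, pulled back to S² × D². There is a closed 2-form η on Z with

$$\eta=v/4\quad\text{on } S^2\times D^2 .$$

To see this, use Step 1 to choose a closed form η₀ with integral π over S. On a slightly larger tubular neighborhood of S we have η₀ − v/4 = dγ. Set η = η₀ − d(χγ), where χ is a cutoff function supported in that neighborhood and equal to 1 on S² × D².

Choose an annulus R ⊂ D². For L ≥ 1, choose a metric g_L on Z with these properties:

- Outside S² × R, it is independent of L.
- On S² × R, it is the product of the unit round sphere with a flat cylinder of area L.

Explicitly, identify R with (ℝ/ℤ) × [0,1] and give it the metric dθ² + (1 + (L−1)β(t))² dt². Here β ≥ 0 is a bump function of integral 1 supported in (0,1).

Let ω_L be the form given by Lemma 2 for g_L and η. Its class a = [η] − 2πc₁(𝔰) does not depend on L.

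*Step 3: compare two bounds.* On S² × R we have s = 2 and |η| = 1/4 < 2/√8, so f vanishes there. The right side of (1) is therefore a constant C independent of L. Hence

$$\int_Z|\omega_L|^2=2\int_Z|\omega_L^+|^2-\int_Z\omega_L\wedge\omega_L\le 2C-a^2 .\tag{2}$$

On the other hand, for each p ∈ R, the integral of ω_L over S² × {p} is π − 2π⟨c₁(𝔰),[S]⟩. This has absolute value at least π. The sphere has area 4π, so Cauchy–Schwarz gives

$$\int_{S^2\times\{p\}}|\omega_L|^2\ge\frac{\pi^2}{4\pi}=\frac{\pi}{4}.$$

Integrating over p ∈ R, we get

$$\int_Z|\omega_L|^2\ge\frac{\pi L}{4}.$$

For large L this contradicts (2). This proves (∗), and hence Theorem B. ∎

**Remark.** Section 4 also gives a proof of Theorem A that avoids the surgery theorem (F3). If X has no 1-handles, its 2-handles generate H₂(X;ℤ). So either one of them is non-torsion and Theorem B applies, or b₂(X) = 0 and both assertions are trivial.
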